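\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}

\title{A Hilton--Milner Theorem for sets of integers with no $k+1$ pairwise coprime elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiples of the first $k$ primes include no $k+1$ pairwise coprime integers. We determine the maximum size of a subset of $\{1,\dots,n\}$ that shares this property but does not consist of such multiples. Our formula holds for all but finitely many pairs $(n,k)$ with $n\ge p_k^3$, where $p_k$ is the $k$th prime. For fixed $k$ and large $n$ the extremal set is unique, and it falls short of the set of multiples by $(e^{-\gamma}+o(1))\,n/((p_k-1)\log\log n)$ elements.

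As an application, we prove three conjectures of Kiss, S\'andor and Yang for every $k$. Two of them were known for $k\le3$, and the third for $k\le2$.
\end{abstract}

\noindent\textbf{Keywords:} Hilton--Milner Theorem, pairwise coprime integers, compression, matchings, rough numbers. \textbf{MSC:} 05D05, 11B75, 11N25.

\section{Introduction}

A set of positive integers is \textsl{$k$-admissible} if no $k+1$ of its members are pairwise coprime. Let $p_j$ be the $j$th prime, and put $P_k=p_1\cdots p_k$ and $P_0=1$. The \textsl{canonical} $k$-admissible set is
\[
E_k=\{m\ge1:\ \gcd(m,P_k)>1\}.
\]
It has density $\delta_k=1-\varphi(P_k)/P_k$. For any set $A$ of positive integers, write $A(n)=A\cap\{1,\dots,n\}$.

In 1962, Erd\H{o}s~\cite{Erdos} conjectured that $E_k(n)$ is a largest $k$-admissible subset of $\{1,\dots,n\}$ whenever $n\ge p_k$. Ahlswede and Khachatrian found a counterexample~\cite{AK94}, and then proved the statement for $n$ large in terms of $k$~\cite{AK95}. Their theorem is the analogue of the Erd\H{o}s--Ko--Rado Theorem in this setting.

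This paper is about the corresponding Hilton--Milner problem, which is to find
\[
h(n,k)=\max\{|A|:\ A\subseteq\{1,\dots,n\}\text{ is $k$-admissible and }A\not\subseteq E_k\}.
\]
Kiss, S\'andor and Yang~\cite{KSY} studied this quantity and made three conjectures on the cost of using an element outside $E_k$. We determine $h(n,k)$ exactly in a range that is polynomial in $k$, and we prove all three conjectures.

The next section describes the earlier results and the origin of our methods, and ends with a plan of the paper.

\section{Background}

We write $[n]=\{1,\dots,n\}$ and use $[a,b]$ and $(a,b]$ for intervals of integers when the context is clear. Implied constants are absolute unless stated otherwise.

Hilton and Milner~\cite{HM} found the largest intersecting uniform family with no common element. It is obtained from a star by adding one set and discarding the members that miss this set. Frankl and Kupavskii~\cite{FK} proved a version for uniform families with no $k+1$ pairwise disjoint members. Coprime integers have disjoint sets of prime divisors, so our problem is a weighted, non-uniform relative of theirs.

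Erd\H{o}s's conjecture holds for $k\le4$ and fails for infinitely many $k$; see~\cite{CZ,KSY} for these results and their history. The known bounds on $h(n,k)$ are as follows.

\begin{thm}[Kiss--S\'andor--Yang~\cite{KSY}]
For large $n$,
\[
|E_1(n)|-h(n,1)\gg \frac{n}{(\log\log n)^2},\qquad
|E_2(n)|-h(n,2)\gg \frac{n}{(\log\log n)^5}.
\]
For every $k$ we have $|E_k(n)|-h(n,k)\ll_k n/\log\log n$.
\end{thm}

Problem~3 of~\cite{KSY} asks whether the exponent $2$ can be lowered to $1$. The next three statements are Conjectures~1, 2 and~3 of that paper, where the first two are proved for $k\le3$. We write $\bar d$ for upper density.

\begin{conj}\label{c1}
If $A$ is $k$-admissible and $A\not\subseteq E_k$, then $\bar d(A)<\delta_k$.
\end{conj}

\begin{conj}\label{c2}
There is a constant $c_k$ such that, if $A$ is $k$-admissible, $a\in A\setminus E_k$ and $a>1$, then for all $n$,
\[
|A(n)|\le\Big(\delta_k-\frac{\varphi(P_{k-1})(p_{k+1}-p_k)}{P_k\,a}\Big)n+c_k .
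\]
\end{conj}

\begin{conj}\label{c3}
For each $k$ there is a constant $c_k$ such that $|E_k(n)|-h(n,k)\gg n/(\log\log n)^{c_k}$ for large $n$.
\end{conj}

The condition $a>1$ is not written in~\cite{KSY}. It is needed for $k\ge2$, as the set $E_{k-1}\cup\{1\}$ shows.

The closest exact result is due to Ahlswede and Khachatrian~\cite{AK96}. Let $a\le n$ be odd, with prime divisors $q_1<\dots<q_r$. They proved that, among the $1$-admissible subsets of $[n]$ whose members all share a factor with $a$, a largest one consists of the multiples of $2q_1,\dots,2q_t$ and $q_1\cdots q_t$ for some $t$. This reduces the calculation of $h(n,1)$ to a comparison of explicit sets, so our main contribution is for $k\ge2$. Ahlswede and Blinovsky~\cite{AB} treated general $k$, for large $n$, when all members share a factor with a fixed integer. That hypothesis is not available to us: for $k\ge2$, many members may be coprime to a given one.

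Our strategy comes from the Hilton--Milner Theorem of Gunderson, Meagher, Morris and Pantangi~\cite{GMMP} for unions of cliques, which builds on Deza and Frankl~\cite{DF}. They compress a family and treat separately the last step at which it might become canonical. A stable family is then projected to sets of varying size, and the weighted contributions of the uniform parts are compared. For integers the projection is the set of prime divisors, and its uniform parts are of little use. We therefore keep only a crowded initial segment of this set, called the head, and sort by the size of the head. Compression of integers was already used by Ahlswede and Khachatrian. The shadow inequality and the argument with nested families in Section~\ref{sec:bounded} are weighted forms of arguments of Frankl~\cite{F87,F13}; see also~\cite{AK95}.

Section~\ref{sec:main} states the results. Section~\ref{sec:comp} sets up compression and projection. Section~\ref{sec:bounded} proves two inequalities for families of sets, and Section~\ref{sec:count} collects the estimates that transfer them to integers. These are combined in Section~\ref{sec:gap}, and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:app} deduces the conjectures, and Section~\ref{sec:further} lists some open questions.

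\section{Main results}\label{sec:main}

There are two natural ways to leave $E_k$. The first is to exchange $p_k$ for the next prime, giving
\[
B_k=\{m\ge1:\ \gcd(m,P_{k-1}p_{k+1})>1\}.
\]
Removing the common part $E_{k-1}$ shows that
\begin{equation}\label{eq:B}
|E_k(n)|-|B_k(n)|=\big|\{m:\ n/p_{k+1}<m\le n/p_k,\ \gcd(m,P_{k-1})=1\}\big|.
\end{equation}

The second follows Hilton and Milner. For $n\ge p_{k+1}$, let $R$ be the largest integer for which $Q=p_{k+1}\cdots p_{k+R}$ is at most $n$. Define the \textsl{Hilton--Milner set}
\[
H_{n,k}=E_{k-1}(n)\cup\{m\le n:\ p_k\mid m,\ \gcd(m,Q)>1\}\cup\{m\le n:\ Q\mid m\}.
\]
Any two members outside $E_{k-1}$ have a common factor, so $H_{n,k}$ is $k$-admissible. Let $\Phi(x,z)$ count the positive integers up to $x$ with no prime factor at most $z$. The number of members of $E_k(n)$ missing from $H_{n,k}$ is
\begin{equation}\label{eq:L}
L=\sum_{e\ge1}\Phi(n/p_k^e,\ p_{k+R}).
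\end{equation}

Our main theorem says that one of these two constructions is optimal.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $k\ge1$ and $n\ge\max\{n_0,p_k^3\}$,
\[
h(n,k)=\max\{|B_k(n)|,\ |H_{n,k}|\}.
\]
Moreover, if $|H_{n,k}|>|B_k(n)|$, then $H_{n,k}$ is the only set attaining $h(n,k)$.
\end{thm}

Both alternatives occur. The proof shows that $B_k(n)$ is optimal when $k$ is large and $n\ge p_k^3$ is bounded by a fixed power of $p_k$. For fixed $k$, the Hilton--Milner set eventually wins.

\begin{cor}\label{cor:main}
Fix $k\ge1$. For large $n$, the set $H_{n,k}$ is the only one attaining $h(n,k)$, and
\[
|E_k(n)|-h(n,k)\sim\frac{e^{-\gamma}\,n}{(p_k-1)\log\log n},
\]
where $\gamma$ is Euler's constant.
\end{cor}

This proves Conjecture~\ref{c3} with the best possible exponent $c_k=1$. In particular, the answer to Problem~3 of~\cite{KSY} is yes.

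One ingredient of the proof bounds what an admissible set can gain outside $E_k$ in terms of what it loses inside. Write $X^{(u)}$ for the set of members of $X$ that are coprime to $u$.

\begin{thm}\label{thm:aux}
Fix $k\ge1$ and a positive integer $u$ coprime to $P_k$. Uniformly over $k$-admissible sets $A\subseteq[n]^{(u)}$,
\[
|A\setminus E_k|\le\frac{p_k-1}{p_{k+1}-1}\,\big|E_k(n)^{(u)}\setminus A\big|+o(n).
\]
\end{thm}

For $u=1$ the constant is best possible, as $A=B_k(n)$ shows.

\section{Compression and projection}\label{sec:comp}

From now on $s=k+1$, ``admissible'' means $k$-admissible, and $E=E_k(n)$. A member of $A\setminus E_k$ is called \textsl{exceptional}.

If $m=p_{j+1}^e m_0$ with $e\ge1$ and $\gcd(m_0,p_jp_{j+1})=1$, put $c_j(m)=p_j^em_0$. For all other $m$, put $c_j(m)=m$. The \textsl{compression} of $A$ at $j$ is
\[
C_j(A)=\{c_j(m):\ m\in A\}\cup\{m\in A:\ c_j(m)\in A\}.
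\]

\begin{lem}\label{lem:comp}
If $A\subseteq[2,n]$ is admissible, then $C_j(A)$ is an admissible subset of $[2,n]$ of the same size. If $j\ne k$, the two sets have the same number of exceptional members.
\end{lem}

\begin{proof}
Only admissibility needs an argument. Suppose that $C_j(A)$ has $s$ pairwise coprime members. Every new member is divisible by $p_j$, so exactly one of the $s$ is new. Write it as $p_j^em_0$, where $p_{j+1}^em_0\in A$.

If none of the others is divisible by $p_{j+1}$, replace $p_j^em_0$ by $p_{j+1}^em_0$. Otherwise one of them is $p_{j+1}^fm_1$ with $\gcd(m_1,p_jp_{j+1})=1$. Since it was not moved, $p_j^fm_1\in A$, and we replace the two integers by $p_{j+1}^em_0$ and $p_j^fm_1$. Either way $A$ has $s$ pairwise coprime members, a contradiction.
\end{proof}

Call $A$ \textsl{stable beyond $t$} if $C_j(A)=A$ for all $j>t$, and \textsl{stable} if this holds with $t=0$. A compression that changes $A$ lowers the sum of its members, so any sequence of such compressions ends.

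The \textsl{projection} of $m$ is $\rho(m)=\{j:\ p_j\mid m\}$, and $\rho(A)=\{\rho(m):m\in A\}$. A set $F'$ is a \textsl{shift} of $F$ if $|F'|=|F|$ and, for each $l$, the $l$th smallest element of $F'$ is at most that of $F$. One can pass from $F$ to $F'$ by lowering one element by $1$ at a time. Thus, if $A$ is stable beyond $t$, then
\begin{equation}\label{eq:shift}
F\in\rho(A),\quad F'\text{ a shift of }F,\quad F'\cap[t]=F\cap[t]\quad\Longrightarrow\quad F'\in\rho(A).
\end{equation}

A finite set $\{f_1<f_2<\cdots\}$, possibly empty, is \textsl{$v$-sparse} if $f_l\ge v+sl$ for all $l$. The next lemma says that sparse sets cannot prevent a matching. It extends an observation of Frankl~\cite{F87}.

\begin{lem}\label{lem:pack}
Let $A\subseteq[2,n]$ be admissible and stable beyond $v\ge0$. There are no sets $X_c\cup T_c\in\rho(A)$, for $0\le c\le k$, such that the $X_c$ are pairwise disjoint subsets of $[v]$ and every $T_c$ is $v$-sparse. Repetitions among these sets are allowed.
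\end{lem}

\begin{proof}
By~\eqref{eq:shift} we may replace $T_c$ by $\{v+sl-c:\ 1\le l\le|T_c|\}$. This gives $s$ non-empty, pairwise disjoint members of $\rho(A)$.
\end{proof}

Let $N_v(x)$ count the $m\le x$ for which $\rho(m)$ is $v$-sparse. An index $j\in[v]$ is \textsl{$v$-blocked} if $\rho(A)$ has no member $\{j\}\cup T$ with $T$ $v$-sparse. In that case $A$ omits every integer $p_j^em$ with $e\ge1$ and $\rho(m)$ $v$-sparse. In particular, it omits at least $N_v(n/p_j)$ integers up to $n$ whose least prime factor is $p_j$.

Fix $t\ge k$, and let $f_1<f_2<\cdots$ be the elements of $\rho(m)$ that exceed $t$. The \textsl{$t$-level} of $m$ is the largest $i$ with $f_i<t+si$, or $0$ if there is none. If the level is $i$, the \textsl{head} of $m$ is $\rho(m)\cap[t+si]$, and the rest of $\rho(m)$ is $(t+si)$-sparse. Note that $i\le|\rho(m)|\le\log_2m$.

Applying Lemma~\ref{lem:pack} to the head of an exceptional member and the singletons $\{1\},\dots,\{k\}$ gives the following.

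\begin{cor}\label{cor:block}
Let $A\subseteq[2,n]$ be admissible and stable beyond $t\ge k$. If $A$ has an exceptional member of $t$-level $i$, then some $j\in[k]$ is $(t+si)$-blocked.
\end{cor}

\section{Matchings in bounded sets}\label{sec:bounded}

Given weights $w_1\ge w_2\ge\dots>0$, put $w(F)=\prod_{j\in F}w_j$ and $w(\mc G)=\sum_{F\in\mc G}w(F)$. Let $\partial\mc G$ be the family of sets obtained by deleting one element from a member of $\mc G$.

\begin{lem}\label{lem:shadow}
Let $\nu\ge0$ and $t\ge0$ be integers, and let $\mc G$ be a finite family of finite sets of integers greater than $t$. Suppose that each member $\{f_1<f_2<\cdots\}$ has $f_r<t+(\nu+1)r$ for some $r$. Then
\[
w(\mc G)\le\nu\,w_{t+1}\,w(\partial\mc G).
\]
\end{lem}

\begin{proof}
For $F\in\mc G$, take the largest such $r$. Share $w(F)$ equally among the $r$ sets $Y=F\setminus\{f_l\}$ with $l\le r$. Each share is at most $w_{t+1}w(Y)/r$.

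The set $Y=\{y_1<y_2<\cdots\}$ determines $r$. Indeed, $r-1$ is the largest $l$ with $y_l<t+(\nu+1)(l+1)$, or $0$ if there is none. The interval $[t+1,t+(\nu+1)r-1]$ contains the deleted element and exactly $r-1$ elements of $Y$. So $Y$ receives at most $\nu r$ shares.
\end{proof}

We can now prove the set version of Theorem~\ref{thm:aux}.

\begin{lem}\label{lem:weighted}
Let $q_1<\dots<q_N$ be primes, where $N\ge k+2$, and put $w_j=1/(q_j-1)$. Let $\mc K$ be a family of non-empty subsets of $[N]$ with no $s$ pairwise disjoint members, and let $\mc E$ be the family of subsets of $[N]$ that meet $[k]$. Then
\[
w_k\,w(\mc K\setminus\mc E)\le w_{k+1}\,w(\mc E\setminus\mc K).
\]
\end{lem}

\begin{proof}
The claim is that $w_{k+1}w(\mc K\cap\mc E)+w_kw(\mc K\setminus\mc E)\le w_{k+1}w(\mc E)$. Compress $\mc K$ by replacing $j+1$ with $j$ where possible. As in Lemma~\ref{lem:comp}, this creates no $s$ pairwise disjoint members. A moved set that stays on the same side of $\mc E$ gains weight. A moved set that enters $\mc E$ has its weight multiplied by $w_k/w_{k+1}$, so its contribution is unchanged. Hence we may assume that $\mc K$ is closed under shifts.

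For $j\in[s]$, let $\mc K_j=\{T\subseteq[k+2,N]:\ \{j\}\cup T\in\mc K\}$, so that $\mc K_1\supseteq\dots\supseteq\mc K_s$. Let $\mc K_0$ consist of the members of $\mc K$ inside $[k+2,N]$. Each member of $\mc K_0$ has $f_r<s+sr$ for some $r$, as otherwise it has $s$ disjoint shifts. Also $\partial\mc K_0\subseteq\mc K_s$. Lemma~\ref{lem:shadow}, with $t=s$ and $\nu=k$, gives
\begin{equation}\label{eq:gain}
w(\mc K\setminus\mc E)=w_sw(\mc K_s)+w(\mc K_0)\le s\,w_s\,w(\mc K_s).
\end{equation}

Put $M=2k+1\le q_{k+2}$ and $W=\prod_{j=k+2}^N(1+w_j)$. We choose disjoint random sets $T_1,\dots,T_M$. Independently for each $j\in[k+2,N]$, place $j$ in at most one of them, each having probability $1/q_j$. Then each $T_c$ takes the value $T$ with probability $w(T)/W$. Let $n_j$ be the number of $c$ with $T_c\in\mc K_j$, so that $n_1\ge\dots\ge n_s$.

Some $j$ has $n_j\le s-j$. Otherwise, choosing greedily for $j=s,\dots,1$ would give $s$ disjoint members $\{j\}\cup T_{c_j}$ of $\mc K$. With $g=s-j$, we have $n_s\le g\le k$ and
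\[
\sum_{l=1}^k(M-n_l)\ge g(M-g)\ge s\,n_s.
\]
Taking expectations yields $\sum_{l\le k}(W-w(\mc K_l))\ge s\,w(\mc K_s)$. Therefore
\[
w(\mc E\setminus\mc K)\ge\sum_{l=1}^kw_l\,(W-w(\mc K_l))\ge s\,w_k\,w(\mc K_s).
\]
Comparing this with~\eqref{eq:gain} finishes the proof.
\end{proof}

\section{Counting integers by their projections}\label{sec:count}

We use Bertrand's postulate, Rosser's inequality $p_j>j\log j$, and the prime number theorem in the form $\pi(x)=\mathrm{li}(x)+O(xe^{-c\sqrt{\log x}})$. We also use the following estimate~\cite[Chapter III.6]{Ten}: uniformly for $x\ge z\ge2$,
\begin{equation}\label{eq:buch}
\Phi(x,z)=\frac{x\,\omega(\log x/\log z)-z}{\log z}+O\Big(\frac{x}{\log^2z}\Big).
\end{equation}
Here $\omega$ is Buchstab's function, which takes values in $[1/2,1]$ and tends to $e^{-\gamma}$. In particular, $\Phi(x,z)\ll1+x/\log z$ for all $x\ge1$ and $z\ge2$.

For integers $1\le v<v'$, Rosser's inequality gives
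\begin{equation}\label{eq:sigma}
\sigma(v,v'):=\sum_{v<j\le v'}\frac1{p_j}\le\min\Big\{\frac{v'-v}{(v+1)\log(v+1)},\ \frac{\log(v'/v)}{\log(v+1)}\Big\}.
\end{equation}
By counting multiples of products of $l$ primes, we have
\begin{equation}\label{eq:union}
\big|\{m\le x:\ |\rho(m)\cap(v,v']|\ge l\}\big|\le x\,\sigma(v,v')^l/l!.
\end{equation}

\begin{lem}\label{lem:count}
There are absolute constants $v_0,x_0,I$ such that the following hold for all $v,t\ge k$.
\begin{enumerate}[(a)]
\item If $v\ge v_0$, then $\rho(m)\setminus[v]$ is $v$-sparse for all but $O(x/\log v)$ integers $m\le x$.
\item If $x\ge x_0$ and $v\le x^{3/5}$, then $N_v(x)\gg x/\log(v+1)$.
\item If $v\to\infty$ and $\log x/\log v\to\infty$, then $N_v(x)\ge(e^{-\gamma}-o(1))\,x/\log v$.
\item If $i\ge I$, then at most $xe^{-i}$ integers $m\le x$ have $t$-level at least $i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\rho(m)\setminus[v]$ is not $v$-sparse, then for some $l\ge1$ it has $l$ elements in $(v,v+sl]$. Since $s\le v+1$, \eqref{eq:sigma} and~\eqref{eq:union} bound the number of such $m$ by $x(e/\log(v+1))^l$. Summing over $l$ proves (a).

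If $m$ has no prime factor up to $p_{v+s}$, then only $l\ge2$ can occur. So for $v\ge v_0$,
\[
N_v(x)\ge\Phi(x,p_{v+s})-O(x/\log^2v).
\]
As $\log p_{v+s}\sim\log v$, this and~\eqref{eq:buch} give (c), and give (b) for $v\ge v_0$ once $v_0$ is large enough. For $v<v_0$, use $N_v\ge N_{v_0}$.

An integer of $t$-level $l$ has $l$ elements of its projection in $(t,t+sl]$. Since $s\le2t$, we have $\sigma(t,t+sl)\le\log_2(1+2l)$. Summing~\eqref{eq:union} over $l\ge i$ proves (d).
\end{proof}

Whenever we use (b), we will have $n\ge p_k^3$, $x\ge n/p_{k+1}\ge n^{2/3}/2$, and $v\le t+2s\log_2n$ with $t$ either equal to $k$ or fixed. Since $s\le n^{1/3}$, the hypotheses of (b) then hold for large $n$.

\begin{lem}\label{lem:L}
If $n\to\infty$ and $p_k=(\log n)^{o(1)}$, then $p_{k+R}\sim\log n$ and
\[
|E|-|H_{n,k}|\sim L\sim\frac{e^{-\gamma}\,n}{(p_k-1)\log\log n}.
\]
\end{lem}

\begin{proof}
The first claim follows from $Q\le n<Qp_{k+R+1}$ and the prime number theorem. In~\eqref{eq:L}, apply~\eqref{eq:buch} to the terms with $p_k^e\le\sqrt n$; the other terms total at most $2\sqrt n$. Finally, $|H_{n,k}\setminus E|\le n/Q<p_{k+R+1}$, which is $o(L)$.
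\end{proof}

\section{The cost of an exceptional member}\label{sec:gap}

In this section we prove Theorem~\ref{thm:aux}, and then bound $|E|-|A|$ from below in terms of the level of an exceptional member. We need one argument for fixed $k$ and another for large $k$.

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
We may delete $1$ from $A$. Given $\varepsilon>0$, fix $v\ge k$ so large that the set excluded in Lemma~\ref{lem:count}(a) has at most $\varepsilon n$ members up to $n$. We also require that $p_v>u$, and that $J=[v]\setminus\rho(u)$ has at least $k+2$ elements. Compressions $C_j$ with $j>v$ change neither side of the required inequality, so assume that $A$ is stable beyond $v$.

Let $\mc K$ consist of the $X\subseteq J$ such that $X\cup T\in\rho(A)$ for some $v$-sparse $T$. By Lemma~\ref{lem:pack}, $\mc K$ contains neither the empty set nor $s$ pairwise disjoint sets. All but $\varepsilon n$ members $m$ of $A$ have $\rho(m)\cap[v]\in\mc K$.

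Put $w_j=1/(p_j-1)$ and $\lambda=\varphi(P_v)/P_v$. The number of $m\le n$ with $\rho(m)\cap[v]=X$ is $\lambda w(X)n+O_v(1)$. If $\mc E$ is the family of subsets of $J$ that meet $[k]$, it follows that
\begin{align*}
|A\setminus E|&\le\lambda\,w(\mc K\setminus\mc E)\,n+\varepsilon n+O_v(1),\\
|E^{(u)}\setminus A|&\ge\lambda\,w(\mc E\setminus\mc K)\,n-\varepsilon n-O_v(1).
\end{align*}
Now apply Lemma~\ref{lem:weighted} to the primes indexed by $J$. The $k$th of these is $p_k$, and the next is at least $p_{k+1}$.
\end{proof}

\begin{prop}\label{prop:fixed}
Fix $k\ge1$, an integer $u$ coprime to $P_k$, and $t\ge k$ with $\rho(u)\subseteq[t]$. There is $c>0$ such that the following holds for large $n$. If $A\subseteq[2,n]^{(u)}$ is admissible, is stable beyond $t$, and has an exceptional member of $t$-level $i$, then
\[
|E^{(u)}|-|A|\ge cn/\log(i+2).
\]
\end{prop}

\begin{proof}
We may take $i$ to be the least level of an exceptional member. By Corollary~\ref{cor:block} and Lemma~\ref{lem:count}(b),
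\[
|E^{(u)}\setminus A|\ge N_{t+si}(n/p_k)\ge c_1n/\log(i+2),
\]
where $c_1>0$ depends only on $k$ and $t$. Choose $I_1\ge I$ so that $e^{-l}\le c_1/(2\log(l+2))$ for all $l\ge I_1$.

If $i\ge I_1$, Lemma~\ref{lem:count}(d) gives $|A\setminus E|\le\frac12|E^{(u)}\setminus A|$, and we are done. If $i<I_1$, then $|E^{(u)}\setminus A|\ge c_1n/\log(I_1+2)$. This absorbs the error term in Theorem~\ref{thm:aux}, and the result follows because the constant in that theorem is less than $1$.
\end{proof}

Compressions beyond $t$ preserve $|\rho(m)|$, and this is an upper bound for the level of $m$. So we can remove the stability assumption.

\begin{cor}\label{cor:fixed}
Fix $k$ and $u$ as above. There is $c>0$ such that, for large $n$, every admissible $A\subseteq[2,n]^{(u)}$ with an exceptional member $a$ satisfies
\[
|E^{(u)}|-|A|\ge cn/\log(|\rho(a)|+2).
\]
In particular, $|A|\le|E^{(u)}|$ for every admissible $A\subseteq[2,n]^{(u)}$.
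\end{cor}

For large $k$ we need an estimate that is uniform in $k$. We obtain it by comparing each level separately with $|E\setminus A|$.

\begin{prop}\label{prop:large}
Let $k$ be sufficiently large and $n\ge p_k^3$. If $A\subseteq[2,n]$ is admissible and stable, and has an exceptional member of $k$-level $i$, then
\[
|E|-|A|\gg\frac{n}{p_k\log(s(i+2))}.
\]
\end{prop}

\begin{proof}
Let $\{f_1<f_2<\cdots\}$ be the projection of an exceptional member. By Lemma~\ref{lem:pack} with $v=0$, we have $f_l<sl$ for some $l$. Since $f_1\ge s$, this forces $l\ge2$. Thus every exceptional member has level at least $2$.

Fix a level $l$ that occurs. Let $A_l$ be the set of exceptional members of level $l$, and let $\mc G_l$ be the family of their heads. These are $l$-subsets of $(k,v]$, where $v=k+sl$. Let $\nu$ be the number of $v$-blocked indices in $[k]$. By Lemma~\ref{lem:count}(b),
\begin{equation}\label{eq:loss}
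|E\setminus A|\ge\nu N_v(n/p_k)\gg\frac{\nu n}{p_k\log k\,\log 3l}.
\end{equation}

Each head $\{f_1<\dots<f_l\}$ has $f_r<k+(\nu+1)r$ for some $r$. Otherwise it would have the $\nu+1$ disjoint shifts
\[
\{k+(\nu+1)r-c:\ 1\le r\le l\},\qquad 0\le c\le\nu.
\]
These shifts and the $k-\nu$ unblocked singletons would contradict Lemma~\ref{lem:pack}.

For $X\in\mc G_l$, put $d_X=\prod_{j\in X}p_j$. Lemma~\ref{lem:shadow} with $w_j=1/p_j$, followed by~\eqref{eq:sigma}, gives
\[
\sum_{X\in\mc G_l}\frac1{d_X}\le\frac{\nu}{p_{k+1}}\cdot\frac{\sigma(k,v)^{l-1}}{(l-1)!}
\le\frac{\nu}{p_k\,(l-1)!}\Big(\frac{\log3l}{\log k}\Big)^{l-1}.
\]
At most $\Phi(n/d_X,p_k)$ members of $A_l$ have head $X$. For $l\ge3$ we bound this by $n/d_X$. For $l=2$ we have $n/d_X\gg p_k$, so it is $O(n/(d_X\log k))$. In both cases,
\[
|A_l|\ll\frac{\nu n}{p_k\log^2k}\cdot\frac{(\log3l)^{l-1}}{(l-1)!}
\ll\frac{(\log3l)^l}{(l-1)!}\cdot\frac{|E\setminus A|}{\log k},
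\]
where the last step uses~\eqref{eq:loss}.

Summing over $l$ shows that $|A\setminus E|\ll|E\setminus A|/\log k$. For large $k$ we therefore have $|E|-|A|\ge\frac12|E\setminus A|$. Corollary~\ref{cor:block} and Lemma~\ref{lem:count}(b) complete the proof.
\end{proof}

\section{Largest non-canonical sets}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Write $B=B_k(n)$ and $H=H_{n,k}$. Call $A\subseteq[n]$ \textsl{extremal} if it is admissible, $A\not\subseteq E$ and $|A|=h(n,k)$.

An extremal set $A\subseteq[2,n]$ is maximal among admissible subsets of $[n]$. Hence
\begin{equation}\label{eq:sat}
m\in A,\quad m'\le n,\quad\rho(m)\subseteq\rho(m')\quad\Longrightarrow\quad m'\in A,
\end{equation}
since $m$ can replace $m'$ in any pairwise coprime set.

The only compression that can remove all exceptional members is $C_k$. We deal with this possibility first.

\begin{lem}\label{lem:last}
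Let $n$ be sufficiently large and $n\ge p_k^3$. Suppose that $A\subseteq[2,n]$ is extremal and stable beyond $k$, and that $C_k(A)\subseteq E$. Then $|A|\le|B|$.
\end{lem}

\begin{proof}
Every exceptional member is moved by $C_k$, and so is divisible by $p_{k+1}$. Thus $A\setminus B$ consists of integers $p_k^em$ with $e\ge1$ and $\gcd(m,P_{k+1})=1$. We may assume that there is one. Let $l$ be the least value of $|\rho(m)|$ among them.

Put $D_r=p_{k+2}\cdots p_{k+r+1}$, with $D_0=1$. By~\eqref{eq:shift} and~\eqref{eq:sat}, we have $p_kD_l\in A$, and also $p_{k+1}D_r\in A$ for some $r\ge0$. Let $r'=\max\{r,l\}$. If $p_{k+1}D_{r'}\le n$, then~\eqref{eq:sat} puts both $p_{k+1}D_{r'}$ and $p_kD_{r'}$ in $A$. The first of these is then an exceptional member that $C_k$ does not move, which is impossible. Hence $r'=l$ and
\[
p_{k+1}D_l>n.
\]
It follows that $l\ge2$, and that $k+l\to\infty$ as $n\to\infty$.

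If $p_k^em\in A\setminus B$, then $m\le n/p_k<2D_l$. So the $l$ smallest prime factors of $m$ are less than $2p_{k+l+1}$, and their indices lie in $(k+1,v']$ for some $v'\ll k+l$ independent of $m$. By~\eqref{eq:sigma} and~\eqref{eq:union}, for an absolute constant $K$,
\[
|A\setminus B|\le\frac{n}{p_k\,l!}\Big(\frac{K\log2l}{\log(k+2)}\Big)^l.
\]

Now put $v=k+l+1$. Apply Lemma~\ref{lem:pack} to $\rho(p_kD_l)$ and the $k$ singletons $\{j\}$ with $j\in[k+1]\setminus\{k\}$. One of these $j$ must be $v$-blocked, so
\[
|B\setminus A|\ge N_v(n/p_{k+1})\gg\frac{n}{p_k\log(k+2)\log2l}.
\]
Since $l\ge2$ and $k+l\to\infty$, we conclude that $|A\setminus B|=o(|B\setminus A|)$.
\end{proof}

The next lemma allows us to undo compressions once we have reached $H$.

\begin{lem}\label{lem:undo}
Let $n\to\infty$ with $p_k=(\log n)^{o(1)}$. For large $n$, if $A\subseteq[2,n]$ is extremal and $C_j(A)=H$, then $A=H$.
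\end{lem}

\begin{proof}
Let $g$ be one of $p_1,\dots,p_{k-1},p_kp_{k+1},\dots,p_kp_{k+R}$. Then $g\in H$, and we claim that $g\in A$.

If not, then $g$ was created by $C_j$, so $p_j\mid g$ and $p_{j+1}\nmid g$. By Lemma~\ref{lem:L}, $p_{j+1}\ll\log n$ and $g\ll\log^2n$. The prime number theorem now provides more than $k\log_2n$ primes $p$ with
\[
\frac{p_j}{p_{j+1}}\cdot\frac ng<p\le\frac ng.
\]
For each of them $gp\in H$. The integer $gp\,p_{j+1}/p_j$ exceeds $n$, so $gp$ was not created by $C_j$, and $gp\in A$. Given any $k$ members of $A$, one of these primes divides none of them. If those members and $g$ were pairwise coprime, we could therefore replace $g$ by some $gp\in A$. So $A\cup\{g\}$ is admissible, contrary to maximality. This proves the claim.

Since $p_1,\dots,p_{k-1}\in A$, any two members of $A\setminus E_{k-1}$ have a common factor. An exceptional member thus shares a factor with each of $p_kp_{k+1},\dots,p_kp_{k+R}$, so it is divisible by $Q$. By the choice of $R$, its projection is exactly $[k+1,k+R]$. As $A$ has an exceptional member, every member of $A\setminus E_{k-1}$ shares a factor with $Q$. Hence $A\subseteq H$, and the two sets have the same size.
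\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem is false. Then there is a sequence of pairs $(n,k)$, with $n\to\infty$ and $n\ge p_k^3$, each having an extremal set $A_0$ with
\[
|A_0|>|B|,\qquad|A_0|\ge|H|,\qquad A_0\ne H.
\]
Passing to a subsequence, we may assume that $k$ is constant or tends to infinity. In this proof, implied constants may depend on the sequence, and $n$ is taken to be large.

If $1\in A_0$, replace it by a prime in $(p_k,n]$ that is not in $A_0$. The result is still extremal, because $1$ is coprime to every integer. It differs from $H$, because $R\ge2$. So we may assume that $A_0\subseteq[2,n]$.

Apply compressions for as long as one of them changes the set and leaves an exceptional member. Every set in this process is extremal, and the final set $A$ is fixed by all $C_j$ with $j\ne k$. There are two cases.

\paragraph{Case (a):} $C_k(A)\subseteq E$. Lemma~\ref{lem:last} gives $|A|\le|B|$, a contradiction.

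\paragraph{Case (b):} $A$ is stable. We show in three steps that $A=H$.

\paragraph{Step 1: there are few exceptional members.} Let $i$ be the least $k$-level of an exceptional member. By Proposition~\ref{prop:fixed} or Proposition~\ref{prop:large},
\begin{equation}\label{eq:def}
|E|-|A|\gg\frac{n}{p_k\log(s(i+2))}.
\end{equation}
If $k\to\infty$, then~\eqref{eq:B} and the prime number theorem give
\[
|E|-|A|<|E|-|B|\le1+\frac{n(p_{k+1}-p_k)}{p_k^2}\ll\frac{n}{p_k\log^2p_k}.
\]
Since $i\le\log_2n$, comparison with~\eqref{eq:def} shows that $\log\log n\gg\log^2p_k$. Hence $p_k=(\log n)^{o(1)}$. This also holds if $k$ is constant, so Lemmas~\ref{lem:L} and~\ref{lem:undo} apply.

Now $|E|-|A|\le|E|-|H|\le L\ll n/(p_k\log\log n)$. By~\eqref{eq:def}, $i\ge(\log n)^c$ for some constant $c>0$. Lemma~\ref{lem:count}(d) then gives $|A\setminus E|\le n/\log^5n$, and so
\begin{equation}\label{eq:tight}
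|E\setminus A|\le L+n/\log^5n=(1+o(1))L.
\end{equation}

\paragraph{Step 2: each member of $A\cap(E\setminus E_{k-1})$ shares a factor with each exceptional member.} Suppose that two such members are coprime. For $k=1$ this contradicts admissibility, so let $k\ge2$.

The two projections are disjoint subsets of $[k,\infty)$, with at most $2\log_2n$ elements in total. Map their union, preserving order, onto an interval starting at $k$. By~\eqref{eq:shift}, this gives two disjoint members of $\rho(A)$ inside $[k,v]$, where $v=k+\lceil2\log_2n\rceil$.

Suppose that $k-1$ or $k$ is not $v$-blocked. By stability, none of $1,\dots,k-1$ is then $v$-blocked, which contradicts Lemma~\ref{lem:pack}. So both indices are $v$-blocked. Since $\log v\sim\log\log n$, Lemmas~\ref{lem:count}(c) and~\ref{lem:L} give
\[
|E\setminus A|\ge\sum_{j\in\{k-1,k\}}\ \sum_{e\ge1}N_v(n/p_j^e)\ge(2-o(1))L.
\]
This contradicts~\eqref{eq:tight}.

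\paragraph{Step 3: $A=H$.} By stability, some exceptional member has projection $[k+1,k+r]$, and necessarily $r\le R$. By Step~2, $A$ therefore omits all $L$ members of $E\setminus H$.

Suppose that an exceptional member $a$ is not divisible by $p_{k+l}$, where $1\le l\le R$. By Step~2, $A$ also omits every $p_kp_{k+l}\,p\le n$ in which $p>p_{k+R}$ is a prime not dividing $a$. These integers lie in $E\cap H$, and there are $\gg n/\log^3n$ of them. This again contradicts~\eqref{eq:tight}.

So every exceptional member is divisible by $Q$. Thus $A\subseteq H$, and $|A|\ge|H|$ gives $A=H$.

Finally, applying Lemma~\ref{lem:undo} to the compressions in reverse order shows that $A_0=H$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For fixed $k$, \eqref{eq:B} gives $|E|-|B|\gg_kn$, while Lemma~\ref{lem:L} gives $|E|-|H|=o(n)$. So $|H|>|B|$ for large $n$, and the result follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:L}.
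\end{proof}

\section{Application}\label{sec:app}

It remains to prove Conjectures~\ref{c1} and~\ref{c2}. Put
\[
\beta_k=\frac{\varphi(P_{k-1})(p_{k+1}-p_k)}{P_k}\le1.
\]
Conjecture~\ref{c2} predicts that an exceptional member $a$ costs at least $\beta_k/a$ in density. We show that the cost is larger by a factor of at least $\varphi(a)/(p_{k+1}-1)$.

\begin{thm}\label{thm:density}
Fix $k\ge1$ and an integer $a>1$ coprime to $P_k$. Uniformly over $k$-admissible sets $A$ containing $a$,
\[
|A(n)|\le\Big(\delta_k-\frac{\beta_k}{p_{k+1}-1}\cdot\frac{\varphi(a)}a+o(1)\Big)n .
\]
\end{thm}

\begin{proof}
The set $A(n)^{(a)}$ is $(k-1)$-admissible. If $k=1$, it is empty. Otherwise, Theorem~\ref{thm:aux} with $k-1$ and $u=a$ shows that it has at most $|E_{k-1}(n)^{(a)}|+o(n)$ members. In both cases,
\[
|E\setminus A|\ge|E^{(a)}|-|E_{k-1}(n)^{(a)}|-o(n)
=\Big(\frac{\varphi(P_{k-1})}{P_k}\cdot\frac{\varphi(a)}a-o(1)\Big)n.
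\]
Theorem~\ref{thm:aux} with $k$ and $u=1$ gives
\[
|E|-|A(n)|\ge\frac{p_{k+1}-p_k}{p_{k+1}-1}\,|E\setminus A|-o(n).
\]
Combining these two inequalities proves the theorem.
\end{proof}

The bound is attained by $B_k$ when $a=p_{k+1}$.

\begin{thm}
Conjectures~\ref{c1} and~\ref{c2} hold for every $k\ge1$.
\end{thm}

\begin{proof}
Conjecture~\ref{c1} follows from Theorem~\ref{thm:density}. If the only exceptional member is $1$, we first replace it by a prime greater than $p_k$.

For Conjecture~\ref{c2}, we may enlarge $c_k$, so we can assume that $1\notin A$ and that $n$ is large in terms of $k$. Note that $|E|=\delta_kn+O_k(1)$. Let $c$ be the constant in Corollary~\ref{cor:fixed} for $u=1$. Choose $a_0$ so that $c/\log(|\rho(a)|+2)\ge1/a$ for all $a\ge a_0$. We consider four cases.

If $a>n$, then $\beta_kn/a<1$, and $|A(n)|\le|E|$ by Corollary~\ref{cor:fixed}.

If $a_0\le a\le n$, the same corollary gives $|E|-|A(n)|\ge n/a\ge\beta_kn/a$.

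If $p_{k+1}<a<a_0$, then $\varphi(a)>p_{k+1}-1$. There are finitely many such $a$, so Theorem~\ref{thm:density} gives the required bound for all of them once $n$ is large.

Finally, let $a=p_{k+1}$. The set $A(n)^{(a)}$ is $(k-1)$-admissible, so it has at most $|E_{k-1}(n)^{(a)}|$ members. This is trivial for $k=1$, and otherwise follows from Corollary~\ref{cor:fixed} with $k-1$ and $u=a$. Adding the multiples of $a$ gives
\[
|A(n)|\le|B_k(n)|=(\delta_k-\beta_k/a)n+O_k(1).\qedhere
\]
\end{proof}

\section{Further Work}\label{sec:further}

We have not computed the constant $n_0$ in Theorem~\ref{thm:main}, and it would be interesting to list the exceptional pairs. The exponent $3$ is probably not best possible. The counterexamples to Erd\H{o}s's conjecture in~\cite{AK94,KSY} have $n$ close to $p_k^2$, and other constructions must be considered in that range.

One could also exclude every set that is covered by $k$ primes, and not only the subsets of $E_k$. Theorem~\ref{thm:main} solves this problem whenever $|H_{n,k}|>|B_k(n)|$. For smaller $n$ there are further candidates. For example, exchanging the roles of $p_k$ and $p_{k+1}$ in $H_{n,k}$ can leave room for one more prime factor in $Q$.

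Lastly, Theorem~\ref{thm:density} is sharp for $a=p_{k+1}$. For $k\ge2$ and general $a$, what is the largest upper density of a $k$-admissible set containing $a$?

\end{document}
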